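\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defns}[lemma]{Definitions}
\newtheorem{emp}[lemma]{}

\newcommand{\PP}{\mathbb P}
\newcommand{\Oh}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\dashto}{\dashrightarrow}
\newcommand{\fie}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\mfd}{\operatorname{mfd}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Fibrations of minimal degree and genus birational to smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the least degree of the fibres of a rational fibration in curves on a smooth complex hypersurface of dimension $n\ge3$ and degree $d\ge n+1$: it is $d-1$ if the hypersurface contains a line, and $d$ otherwise. This is proved for every smooth hypersurface if $d>n^2/4$, if $d-1$ is a prime power or if $n\le8$, and for a general one in all remaining cases. It answers, for hypersurfaces, a question of Levinson, Stapleton and Ullery. For $n\le8$ and $d\ge44$ we also find the fibering genus of every smooth hypersurface. An inequality of Noether--Fano type shows that fibrations of low degree are cut out by first order congruences of planes, and a Chern class argument restricts the singularities of the plane sections.
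\end{abstract}

\section{Introduction}

By a theorem of Max Noether, a smooth plane curve of degree $d$ has gonality $d-1$, attained by projecting from one of its points. In \cite{BCD} and \cite{BDELU} this was extended to generically finite maps from a very general hypersurface $X\subset\PP^{n+1}$ of degree $d\ge2n+1$. The next case is that of maps whose fibres are curves. Levinson, Stapleton and Ullery \cite{LSU} call the least possible degree of such fibres the \emph{minimal fibering degree} $\mfd(X)$, and at the end of \cite[\S1]{LSU} they ask whether $\mfd(X)=d$ for very general $X$.

Projection from a line shows that $\mfd(X)\le d$, and that $\mfd(X)\le d-1$ if $X$ contains a line, as it always does when $d<2n$. For general $X$ of sufficiently large degree the answer is known to be positive, since Chen, Church and Zhao \cite{CCZ} show that $X$ then contains no curve of degree less than $d$; see also \cite{Pa}. That approach is not available when $X$ does contain such curves. For arbitrary smooth $X$, the best earlier bound we know is $\mfd(X)\ge d-n+1$, which follows from the covering gonality bound of \cite{BDELU}.

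Our main result uses the following condition on $n$ and $d$:
\begin{equation}
d-1\ \text{ divides none of the numbers }\ f(f-1),\quad 2\le f\le\tfrac12(n-1).\tag{$*$}
\end{equation}
For $d\ge n+1$, it holds whenever $d>n^2/4$, or $d-1$ is a prime power, or $n\le8$.

\begin{thm}\label{thm:main}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface of dimension $n\ge3$ and degree $d\ge n+1$. Assume either that $(*)$ holds or that $X$ is general.
\begin{itemize}
\item[(a)] Every fibration of $X$ in curves of degree $e\le2d-n-2$ is cut out by a first order congruence of planes (see \ref{defns:fibr} and \ref{defns:congr}). Either $e=d$, or $e=d-1$ and the general plane of the congruence meets $X$ in a fibre and a line.
\item[(b)] $\mfd(X)=d-1$ if $X$ contains a line, and $\mfd(X)=d$ otherwise.
\item[(c)] For $1\le q\le n-1$, the least degree of the fibres of a fibration of $X$ in $q$-folds is $d-1$ if $X$ contains a $q$-plane, and $d$ otherwise.
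\end{itemize}
\end{thm}

A general $X$ contains no line when $d\ge2n$, so the equality proposed in \cite{LSU} holds precisely in that range. The theorem also covers all smooth Calabi--Yau and index one Fano hypersurfaces in infinitely many dimensions. With no hypothesis on $d$ we have the following.

\begin{thm}\label{thm:bound}
Every smooth hypersurface of dimension $n\ge3$ and degree $d$ satisfies $\mfd(X)\ge d-\frac12(n-1)$.
\end{thm}

One can also minimise the geometric genus of the fibres, obtaining the \emph{fibering genus} of \cite{Vo}. Konno \cite{Ko} determined the pencils of minimal genus on smooth surfaces of degree at least~7 in $\PP^3$; see also \cite{EL}. In higher dimension, Chen, Church, Ji and Stapleton \cite{CCJS} give lower bounds for very general hypersurfaces. For arbitrary smooth ones with $d\ge n+2$ they record the bound $2(d-n)-3$, which they expect to be far from optimal. We find the exact value up to dimension~8.

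\begin{thm}\label{thm:genus}
Let $X\subset\PP^{n+1}$ be any smooth hypersurface with $3\le n\le8$ and $d\ge44$.
\begin{itemize}
\item[(a)] If a fibration of $X$ in curves has genus $g$ with $2g-2<(d-n-2)(2d-n-1)$, then its general fibre is a smooth plane curve of degree $d-1$ or $d$.
\item[(b)] The fibering genus of $X$ is $\binom{d-2}{2}$ if $X$ contains a line, and $\binom{d-1}{2}$ otherwise.
\end{itemize}
\end{thm}

By \cite[Theorem A(2)]{LSU}, for $b\gg0$ the degree of irrationality of any smooth member of $|\Oh_X(b)|$ lies between $b\mfd(X)-O(1)$ and $b\mfd(X)$. Theorem~\ref{thm:main} therefore gives the exact leading term for these complete intersections.

\begin{cor}
Fix $X$ as in Theorem~\ref{thm:main}, and let $S\in|\Oh_X(b)|$ be smooth. As $b\to\infty$ we have $\irr(S)=(d-1)b+O(1)$ if $X$ contains a line, and $\irr(S)=db+O(1)$ otherwise.
\end{cor}

\subsection*{Outline of paper}

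The argument has three stages. The fibrations are constructed in \S\ref{sec:constr}, other possibilities are excluded in \S\ref{sec:excl}, and the theorems above are deduced in \S\ref{sec:class}. Most of \S\ref{sec:excl} is devoted to the following statement, which needs neither $(*)$ nor generality.

\begin{thm}\label{thm:aux}
Let $X$ be smooth with $n\ge3$ and $d\ge n+1$. Every fibration of $X$ in curves of degree $e\le2d-n-2$ is cut out by a first order congruence of planes. The residual degree $f=d-e$ satisfies $0\le f\le\frac12(n-1)$, and $d-1$ divides $f(f-1)$.
\end{thm}

\begin{emp}
To prove this we extend the fibration to first order off $X$, with controlled poles, in the spirit of Sommese's work on ample divisors \cite{So}. When the fibres are curves the obstruction group is nonzero. However, the obstruction is measured by an infinitesimal Abel--Jacobi map, as in the normal bundle calculations of Welters \cite{We} and Clemens \cite{Cl}. That map vanishes because the base of a fibration of $X$ has no holomorphic $(n-2)$-forms. The result is a lower bound for the discrepancy along a fibre, much as in the Noether--Fano method, and this bound forces the fibres to be planar.

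The step from there to a first order congruence has its counterpart for lines in \cite{BCD} and \cite{BDELU}. Those papers use canonical forms, which are not available in our whole range of degrees. Finally, we show that the singular points of a general plane section come in monodromy orbits of size divisible by $d-1$.
\end{emp}

\subsection*{What remains open?}

There are two restrictions that we have not been able to remove.
\begin{itemize}
\item For each $n\ge9$, condition $(*)$ excludes finitely many degrees, the first case being $(n,d)=(9,13)$. For special $X$ of these degrees we have only Theorems~\ref{thm:bound} and~\ref{thm:aux}.
\item Theorem~\ref{thm:genus} needs $n\le8$ in order to bound the multiplicity of a component of the focal curve by~3. For larger $n$ we show that the number of singular points of the plane fibres is a multiple of $d-1$, but not that it is zero.
\end{itemize}

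\subsection*{Conventions and assumptions}

\begin{emp}
We work over $\mathbb C$. Throughout, $X=\{F=0\}$ is a smooth hypersurface of dimension $n\ge3$ and degree $d\ge2$ in $\PP=\PP^{n+1}$, the space of lines in a vector space $V$. We put
\[ r=n+2-d,\qquad k=d-r=2d-n-2, \]
so that $\omega_X=\Oh_X(-r)$. On any variety mapping to $\PP$, both $H$ and $\Oh(1)$ denote the pullback of the hyperplane class.
\end{emp}

\begin{defns}\label{defns:fibr}
A \emph{fibration} of $X$ is a dominant rational map $\fie\colon X\dashto Y$ with irreducible general fibre. We take $Y$ smooth and projective, and replace it by other birational models when convenient. Fibres are replaced by their closures in $X$. Their \emph{degree} is the degree in $\PP$, and their \emph{genus} is the geometric genus.

In \cite{LSU} the base is $\PP^{n-1}$ and the fibres may be reducible. Our lower bounds apply to such maps by Stein factorisation, and our examples have base $\PP^{n-1}$, so the results are the same with either convention.
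\end{defns}

\section{Constructions}\label{sec:constr}

\subsection{Projections}

\begin{prop}\label{prop:proj}
Let $\Pi\subset\PP$ be a $q$-plane with $1\le q\le n-1$. The general fibre of the projection $X\dashto\PP^{n-q}$ from $\Pi$ is a smooth hypersurface in $\PP^{q+1}$, of degree $d$ if $\Pi$ is general and of degree $d-1$ if $\Pi\subset X$.
\end{prop}

\begin{proof}
The first case is Bertini's theorem. In the second, the blowup of $X$ along $\Pi$ is smooth. Its fibres over $\PP^{n-q}$ are the schemes residual to $\Pi$ in the sections of $X$ by the $(q+1)$-planes through $\Pi$. The claim follows by generic smoothness.
\end{proof}

\subsection{Congruences of planes}

The planes through a line are the simplest case of the following classical notion.

\begin{defns}\label{defns:congr}
A \emph{congruence of planes} is a smooth projective $(n-1)$-fold $Y$ together with a rank~3 subbundle $W\subset V\otimes\Oh_Y$. We write $Q$ for the quotient bundle, $G_y=\PP(W_y)$ for the planes, and
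\[ Y\xleftarrow{\ p\ }U=\PP(W)\xrightarrow{\ \pi\ }\PP \]
for the universal family. The \emph{order} is $\deg\pi$. It equals $c_{n-1}(Q)$, since the planes through a general point are the zeros of the corresponding section of $Q$. Thus $\pi$ is birational for a \emph{first order} congruence. Such a congruence \emph{cuts out} a fibration $\fie\colon X\dashto Y$ if $\fie=p\circ\pi^{-1}|_X$.
\end{defns}

\begin{emp}\label{emp:focal}
The differential of $\pi$ is the identity along the planes, so it induces a map
\[ A\colon p^*T_Y\to p^*Q\otimes\Oh(1) \]
of bundles of rank $n-1$. In suitable local frames $d\pi=\diag(I_2,A)$, so the ramification divisor of $\pi$ is $R=\{\det A=0\}$. On a plane $G$ the map $A$ is a square matrix of linear forms, and $R\cap G$ is the \emph{focal curve}, of degree $n-1$.

Explicitly, choose coordinates $(x',x'')$ on $V$ with $G=\{x''=0\}$. The nearby planes are graphs $x''=M(y)x'$, and $Aw=(\partial_wM)x'$ for $w\in T_yY$.
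\end{emp}

\section{Exclusions}\label{sec:excl}

We exclude in turn space curves, congruences of higher order, residual curves of most degrees, and singular fibres.

Fix a fibration in curves $\fie\colon X\dashto Y$ and a resolution $\mu\colon\wt X\to X$ on which it becomes a morphism $\wt\fie$. Let $y\in Y$ be general and put $T=T_yY$. Let $\wt C$ be the fibre of $\wt\fie$ over $y$ and $C=\mu(\wt C)$, so that $\nu\colon\wt C\to C$ is the normalisation. Write $e$, $g$ and $p_a$ for the degree, genus and arithmetic genus of $C$.

\subsection{Space curves}\label{subsec:space}

The basic inequality is the following.

\begin{prop}\label{prop:ineq}
If $e\le k+1$ then $4(p_a-1)\ge(k-3)e$.
\end{prop}

For smooth $C$ this says that $K_{\wt X/X}\cdot\wt C\ge\frac12(n-1)e$.

\begin{cor}\label{cor:plane}
We always have $e\ge\frac12(k+3)=d-\frac12(n-1)$. If $e\le k$ then $C$ is a plane curve.
\end{cor}

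For the proofs we need some notation and two lemmas. Trivialise $\det T$, so that $\omega_{\wt X}|_{\wt C}=\omega_{\wt C}$. The Jacobian determinant of $\mu$ restricts to a nonzero section $\theta$ of the line bundle $B=\omega_{\wt C}(r)$. In particular
\begin{equation}\label{eq:adj}
2g-2\ge(d-n-2)e.
\end{equation}
Pulling back $(n-1)$-forms and then applying $d\wt\fie$ gives a map
\[ \sigma_0\colon\ \nu^*T_X=\nu^*\Omega_X^{n-1}(r)\longrightarrow
\Omega^{n-1}_{\wt X}(r)|_{\wt C}=T_{\wt X}|_{\wt C}\otimes B\longrightarrow T\otimes B. \]
The first arrow is the adjugate of $d\mu$, so
\begin{equation}\label{eq:sigma}
\sigma_0\circ d\mu=\theta\,d\wt\fie.
\end{equation}
Using the inclusion of $\nu_*\omega_{\wt C}$ in the dualising sheaf $\omega_C$, we may also regard $\sigma_0$ as a map $T_X|_C\to T\otimes\omega_C(r)$.

\begin{lemma}\label{lem:ext}
If $e\le k+1$ then $\sigma_0$ extends to a map $\sigma\colon T_\PP|_C\to T\otimes\omega_C(r)$.
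\end{lemma}

Let $\mathfrak c$ be the conductor divisor on $\wt C$. Then $\omega_C\subset\nu_*\omega_{\wt C}(\mathfrak c)$ and $\deg\mathfrak c\le2(p_a-g)$; see \cite[Ch.~IV]{Se}. Hence $\sigma$ induces a map $\wt\sigma\colon\nu^*T_\PP\to T\otimes B(\mathfrak c)$. Let $\EE$ be its image, a bundle of rank $n-1$, and put
\[ \Lambda=\ker\wt\sigma/\ker\sigma_0,\qquad \beta=2p_a-2+re. \]
Here both kernels are taken on $\wt C$.

\begin{lemma}\label{lem:deg}
We have $\deg\EE\le2\beta$, and $\Lambda$ is an invertible subsheaf of $\nu^*N_{X/\PP}=\Oh_{\wt C}(d)$ of degree at least $de-\beta$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:ext}]
Let $\xi\in H^1(X,T_X(-d))$ be the class of the extension
\[ 0\to T_X\to T_\PP|_X\to\Oh_X(d)\to0. \]
The obstruction to extending $\sigma_0$ is the image of $\xi$ in
\[ T\otimes H^1(C,\omega_C(-k))=T\otimes H^0(C,\Oh_C(k))^*. \]
By \cite{GLP}, forms of degree at least $e-1$ cut out a complete linear system on any integral curve of degree $e$. It is therefore enough to show that the obstruction pairs to zero with every form $P$ of degree $k$.

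We have $P\xi\in H^1(X,T_X(-r))=H^1(X,\Omega_X^{n-1})$. The pairing in question is the image of $P\xi$ under $\sigma_0$ in
\[ T\otimes H^1(\wt C,\omega_{\wt C})=T=\textstyle\bigwedge^{n-2}T^*. \]
Represent $\mu^*(P\xi)$ by a $\bar\partial$-closed $(n-1,1)$-form $\alpha$ on $\wt X$. Up to a constant, this image is computed by contracting $\alpha$ with lifts of $n-2$ vectors of $T$ and integrating over $\wt C$. In other words, it is the value at $y$ of $\wt\fie_*\alpha$.

Now $\wt\fie_*\alpha$ is a $\bar\partial$-closed current of bidegree $(n-2,0)$, so it is a holomorphic form on the whole of $Y$. Pullback embeds $H^0(Y,\Omega_Y^{n-2})$ in $H^0(\wt X,\Omega^{n-2}_{\wt X})=H^0(X,\Omega_X^{n-2})$. The last group is zero by the Lefschetz theorem, as $0<n-2<n$. Hence $\wt\fie_*\alpha=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:deg}]
Let $\EE_0=\sigma_0(\nu^*T_X)\subset\EE$. The kernel of $\sigma_0$ is a line bundle containing the image of $T_{\wt C}$, so
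\[ \deg\EE_0\le re+2g-2\le\beta. \]
The snake lemma gives an exact sequence
\[ 0\to\Lambda\to\Oh_{\wt C}(d)\to\EE/\EE_0\to0, \]
so the torsion sheaf $\EE/\EE_0$ is locally cyclic. By \eqref{eq:sigma}, $\EE_0$ contains $T\otimes\theta\Oh_{\wt C}$. Thus $\EE/\EE_0$ is a subquotient of $T\otimes(B(\mathfrak c)/\theta\Oh_{\wt C})$, and is annihilated by the ideal of a divisor of degree $\deg B(\mathfrak c)\le\beta$. Being locally cyclic, it has length at most $\beta$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ineq}]
The bundle $\EE(-1)$ is a quotient of $\nu^*T_\PP(-1)$, so it is globally generated. Hence
\[ (n-1)e\le\deg\EE\le4(p_a-1)+2re, \]
and $n-1-2r=k-3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plane}]
If $e\ge k+2$ then $2e\ge k+3$, because $e\ge1$. Otherwise Proposition~\ref{prop:ineq} and the bound $2(p_a-1)\le e(e-3)$ give $2(e-3)\ge k-3$, which is the same inequality.

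If $C$ is not planar, Castelnuovo's bound for integral curves \cite[Ch.~III]{Ha} gives $4p_a\le(e-2)^2$, that is, $4(p_a-1)\le e(e-4)$. For $e\le k$ this contradicts Proposition~\ref{prop:ineq}.
\end{proof}

\subsection{Congruences of higher order}\label{subsec:order}

For the rest of \S\ref{sec:excl} we assume that $d\ge n+1$ and $e\le k$. Then $r\le1$ and $k\ge3$, so $C$ is a plane curve of degree $e\ge3$. After changing the model $Y$, the planes spanned by the fibres form a congruence. We use the notation of \ref{defns:congr} and \ref{emp:focal}, with $G=G_y$.

Note that $X$ is not covered by lines, since a member $\ell$ of a covering family of lines would have $r=-K_X\cdot\ell\ge2$.

\begin{prop}\label{prop:order}
We have $X\cap G=C+C'$ for an effective divisor $C'$ on $G$ not containing $C$. The congruence has order one and cuts out $\fie$.
\end{prop}

\begin{proof}
(1) \emph{The kernel of $\wt\sigma$ is $\nu^*T_G$.} The line bundle $\ker\sigma_0$ is tangent to $C$, hence to $G$. So there is an induced map $\Lambda\to\nu^*N_{G/\PP}=\Oh_{\wt C}(1)^{n-1}$. Here $\beta=e(e-3+r)$, and Lemma~\ref{lem:deg} gives
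\[ \deg\Lambda\ge e(k-e+3)>e. \]
The map is therefore zero, that is, $\ker\wt\sigma\subset\nu^*T_G$. Both are rank~2 subbundles of $\nu^*T_\PP$, so they are equal.

As $\Lambda\to\nu^*N_{X/\PP}$ is nonzero, $G$ is transverse to $X$ at a general point of $C$. Thus $F|_G=uu'$, where $u$ is the equation of $C$ and $u'$ is prime to $u$. Put $C'=\{u'=0\}$.

(2) \emph{The form $\det A$ is nonzero and divisible by $u'$.} Put $m=e-3+r$, so that $\omega_C(r)=\Oh_C(m)$ and $m<e$. By (1), $\sigma$ factors through a map
\[ S\colon N_{G/\PP}|_C=Q_y\otimes\Oh_C(1)\to T\otimes\Oh_C(m). \]
By \eqref{eq:sigma} we have $SA=\theta I$ on $C$, where $\theta$ is now regarded as a section of $\Oh_C(m)$. Lift $\theta$ and the entries of $S$ to forms on $G$. Since $m<e$, the identity $SA=\theta I$ holds on $G$.

Hence $\det A\ne0$. The least common denominator $\theta'$ of the entries of $A^{-1}$ divides both $\theta$ and $\det A$. In particular $\deg\theta'<e$.

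In the coordinates of \ref{emp:focal}, the factorisation $F(x',M(y)x')=u_yu'_y$ varies holomorphically with $y$. Let $\nabla$ be the row vector $(\partial F/\partial x'')|_G$. Differentiating the factorisation shows that the entries of $\nabla A$ lie in the ideal $(u,u')$. So do those of
\[ \theta'\nabla=\nabla A\,(\theta'A^{-1}). \]
At a point of $C\cap C'$ the curve $X\cap G$ is singular and $X$ is smooth, so $\nabla$ is nonzero there. It follows that $\theta'$ vanishes on the scheme $C\cap C'$. This is a complete intersection, so $\theta'\in(u,u')$. As $\deg\theta'<\deg u$, the form $u'$ divides $\theta'$, and hence $\det A$.

(3) \emph{The order is one.} The curves $C$ sweep out a component of $\pi^*X$ which has multiplicity one and maps birationally to $X$. Since $\pi_*\pi^*X=(\deg\pi)X$, it suffices to show that no other component $D$ of $\pi^*X$ dominates $X$.

If $D$ does not dominate $Y$, it is a union of planes. It then cannot dominate $X$, which is not covered by lines. Suppose that $D$ dominates both $Y$ and $X$, and has multiplicity $j$ in $\pi^*X$. Then $j$ is the ramification index of $\pi$ along $D$, so $\det A$ vanishes along $D$ to order exactly $j-1$. By (2) it vanishes to order at least $j$, a contradiction.
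\end{proof}

\subsection{Residual curves}\label{subsec:res}

The next lemma holds for any smooth $X$ and any first order congruence of planes.

\begin{lemma}\label{lem:div}
Let $\Sigma\subset U$ be an irreducible closed subvariety that is generically finite of degree $N>0$ over $Y$. Suppose that, for general $(y,z)\in\Sigma$, the point $z$ is a singular point of $X\cap G_y$. Then the partial derivatives of $F$ define a surjection
\[ dF\colon p^*Q|_\Sigma\to\Oh_\Sigma(d-1), \]
and $d-1$ divides $N$.
\end{lemma}

\begin{proof}
The partial derivatives have no common zero, so they define a surjection $V\otimes\Oh_\Sigma\to\Oh_\Sigma(d-1)$. It kills $p^*W$ at a general point of $\Sigma$, hence everywhere. Let $Q'$ be the kernel of the induced map on $p^*Q|_\Sigma$, a bundle of rank $n-2$. Since $c_{n-1}(Q)=1$,
\[ N=c_{n-1}(p^*Q)\cdot\Sigma=(d-1)\,H\cdot c_{n-2}(Q')\cdot\Sigma.\qedhere \]
\end{proof}

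\begin{proof}[Proof of Theorem \ref{thm:aux}]
By Corollary~\ref{cor:plane} and Proposition~\ref{prop:order}, only the divisibility remains to be proved. The points of $C\cap C'$ are singular points of $X\cap G$. As $y$ varies they sweep out finitely many subvarieties $\Sigma$ as in Lemma~\ref{lem:div}. The local intersection number of $C$ and $C'$ is constant on a dense open subset of each of them. By B\'ezout's theorem, $d-1$ therefore divides $ef$. Finally,
\[ ef=(d-f)f\equiv-f(f-1)\pmod{d-1}.\qedhere \]
\end{proof}

\subsection{Singular fibres}\label{subsec:sing}

\begin{thm}\label{thm:smooth}
If $n\le8$, $d\ge44$ and $e\le k$, then $C$ is smooth.
\end{thm}

Suppose instead that $C$ is singular. Let $\Sigma\subset U$ be an irreducible component of the variety swept out by the singular points of the general fibres, and let $N$ be its degree over $Y$. By Lemma~\ref{lem:div}, $N\ge d-1\ge43$. The $N$ points of $\Sigma\cap G$ are not collinear, because $C$ is irreducible of degree $e<2N$.

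By generic smoothness, the divisor $\pi^*X$ is singular along $\Sigma$. This means that $dF\circ A=0$ on $\Sigma$, and in particular $\Sigma\subset R$. The two lemmas below contradict each other, and so prove the theorem.

\begin{lemma}\label{lem:local}
There are a divisor $R'$ with $0\le R'\le R$ and $R'\cap G\ne\emptyset$, and a nonzero map
\[ \Oh_\Sigma(d)\to\bigl(p^*T_Y\otimes\Oh_U(R')\bigr)|_\Sigma. \]
\end{lemma}

\begin{lemma}\label{lem:height}
If such a map exists then $d\le n+2$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Let $z\in\Sigma$ be general and let $\kappa\ge1$ be the corank of $A$ at $z$. Consider
\[ \adj A\colon p^*Q\otimes\Oh(1)\to p^*T_Y\otimes\Oh_U(R). \]
If $\kappa=1$, this has rank one at $z$ and its kernel is $\operatorname{im}A=\ker dF$. On $\Sigma$ it therefore factors through $\Oh_\Sigma(d)$, and we take $R'=R$. From now on assume that $\kappa\ge2$.

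(1) \emph{Bounding the multiplicity.} Let $E$ be a component of $R$ containing $\Sigma$, with multiplicity $a$ in $R$, and put $D=E\cap G$. Then $a\deg D\le n-1\le7$.

The reduced focal curve has at most $21<N$ singular points. So $E$ is smooth at $z$ and is the only component of $R$ through $z$. Moreover $\kappa$ is the generic corank of $A$ on $E$. Indeed, the points of $D$ where the rank drops are cut out by minors of degree at most~6, so there are at most $42<N$ of them.

We claim that $\pi(E)\not\subset X$. Condition $(*)$ holds, so $C'$ is empty or a line by Theorem~\ref{thm:aux}, and $e\ge d-1>7$. If $\pi(E)\subset X$ then $D$ would be the line $C'$. This is impossible, since $\Sigma\cap G$ is not collinear. For the same reason $\deg D\ge2$, and hence $a\le3$.

Let $s$ be a local equation of $E$.

(2) \emph{The kernel of $d\pi$ is tangent to $E$.} Suppose this fails at a general point of $E$. Then the image of $d\pi$ there is the tangent space of $Z=\pi(E)$, so $Z$ has codimension $\kappa$. Choose local coordinates $(v_1,\dots,v_\kappa,w)$ on $\PP$ with $Z=\{v=0\}$. Each $\pi^*v_i$ vanishes on $E$ together with its differential, so $\pi^*v_i=s^2t_i$ for some functions $t_i$.

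It follows that $\pi^*(dv_1\wedge\dots\wedge dv_\kappa)$ is divisible by $s^{2\kappa-1}$, and by a higher power if all the $t_i$ vanish on $E$. As $a\le3$, we get $\kappa=2$ and $a=3$, and we may assume that $t_1$ is a unit. After an analytic change of $s$ we have $\pi^*v_1=s^2$ and $\pi^*v_2=s^2t$. The Jacobian form is then $2s^3\,ds\wedge dt\wedge dw$. Since $a=3$, the functions $(s,t,w)$ are local coordinates on $U$. Thus $\pi$ is locally
\[ (s,t,w)\mapsto(s^2,s^2t,w). \]
This map is two-to-one, whereas $\pi$ is birational.

(3) \emph{The local form of $A$.} The corank of $d\pi$ is constant on $E$ near $z$. So there are local frames in which
\[ d\pi=\diag(I,sA_1), \]
with $A_1$ a $\kappa\times\kappa$ matrix. By (2), $\pi|_E$ has constant rank near $z$, and $\ker d\pi$ is the tangent bundle of its fibres. By (1), $\Sigma$ is a component of $E\cap\pi^{-1}(X)$, so near $z$ it is a union of these fibres.

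Let $v$ be a vector field in the span of the last $\kappa$ frame vectors. Then $v$ is tangent to $\Sigma$. Regard $F$ as a local equation of $X$. As $\pi^*F$ lies in $\mathcal I_\Sigma^2$, so does
\[ v(\pi^*F)=s\cdot dF(A_1v). \]
But $s$ has order one along $\Sigma$, and so $dF\circ A_1=0$ on $\Sigma$.

At $z$ the nonzero covector $dF$ kills the image of $d\pi$, and we have just seen that it kills the image of $A_1$. Hence $A_1(z)$ is singular. Since $\det A_1$ is $s^{a-\kappa}$ times a unit, this forces $\kappa=2$ and $a=3$. Then $\det A_1$ vanishes to order exactly one at $z$, so $A_1(z)\ne0$. In suitable frames we therefore have
\[ A=\diag(1,\dots,1,s,s^2), \]
and along $\Sigma$ the kernel of $dF$ is spanned by all the target frame vectors except the last.

Now $\adj A$ vanishes on $E$, so it gives a map $p^*Q\otimes\Oh(1)\to p^*T_Y\otimes\Oh_U(R-E)$. Near $z$ this map is $\diag(s^2,\dots,s^2,s,1)$. On $\Sigma$ it has rank one and kernel $\ker dF$, so it factors through $\Oh_\Sigma(d)$. We take $R'=R-E$, which still contains $E$.
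\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:height}]
Since $\pi$ is birational, $\pi(R)$ has codimension at least two. A general line $\ell\subset\PP$ thus lifts to a curve in $U$ disjoint from $R$. Let $\gamma\colon\ell\to Y$ be the induced map, whose image passes through a general point of $Y$, and put
\[ h=\deg\gamma^*Q=-\deg\gamma^*W. \]
We have $h>0$, for otherwise $\ell$ would lie in a plane of the congruence and meet its focal curve.

Along the lift of $\ell$, the map $A$ is an isomorphism $\gamma^*T_Y\simeq\gamma^*Q\otimes\Oh_\ell(1)$. As $\gamma^*Q$ is globally generated, every line bundle summand of $\gamma^*T_Y$ has degree at most $h+1$.

On the plane bundle $U\times_Y\ell$, let $\Phi$ be the class of a fibre. The lift of $\ell$ is a section which has $H$-degree one and misses $R'$. Hence $R'$ pulls back to the numerical class $\rho(H-\Phi)$, where $1\le\rho\le n-1$ is the degree of $R'\cap G$.

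Choose a finite cover $\Gamma\to\ell$ by a smooth curve, of degree $c$, over which three non-collinear points of $\Sigma\cap G$ become sections $z_1,z_2,z_3$. Put $\eta_i=\frac1c\deg z_i^*H\ge0$. The map of Lemma~\ref{lem:local} remains nonzero after pullback by $z_i$, so
\[ d\eta_i\le h+1+\rho(\eta_i-1),\qquad\text{and hence}\qquad(d-n+1)\eta_i\le h. \]
On the other hand, the three line bundles $z_i^*\Oh(-1)$ generically span the pullback of $W$ to $\Gamma$, so $h\le\eta_1+\eta_2+\eta_3$. Therefore $(d-n+1)h\le3h$, and $d\le n+2$.
\end{proof}

\section{Fibrations of minimal degree and genus}\label{sec:class}

Theorem~\ref{thm:bound} is the first part of Corollary~\ref{cor:plane}. For Theorem~\ref{thm:main} we need one more fact, which also specifies the generality assumption.

\begin{lemma}\label{lem:general}
Let $X$ be general. For all $e,f\ge1$ with $e+f=d$, the planes on which $F$ factors into forms of degrees $e$ and $f$ form a family that is empty or has dimension at most $3(n-1)-ef$.
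\end{lemma}

\begin{proof}
Among ternary forms of degree $d$, such products have codimension
\[ \tbinom{d+2}2-\tbinom{e+2}2-\tbinom{f+2}2+1=ef. \]
Restriction of forms to a plane is surjective, so the pairs $(F,G)$ in question have codimension $ef$ in the product of the space of forms and the Grassmannian of planes. This Grassmannian has dimension $3(n-1)$. Now project to the space of forms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) By Theorem~\ref{thm:aux} we only have to show that $f\le1$. Under $(*)$ this is immediate.

Let $X$ be general and suppose that $f\ge2$. Since $d-1\ge3$ divides $f(f-1)$, we have $f\ge3$. Also $f\le\frac12(n-1)<\frac12d$, so
\[ ef=f(d-f)>2(d-2)\ge2(n-1). \]
By Lemma~\ref{lem:general}, the planes of the congruence then form a family of dimension less than $n-1$. Such a family cannot cover $\PP$.

(b) Since $d-1\le2d-n-2$, part (a) applies to every fibration with $e\le d-1$. It shows that $e=d-1$ and that $X$ contains a line. Proposition~\ref{prop:proj} gives the upper bounds.

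(c) Let $\fie$ be a fibration whose general fibre $Z$ has dimension $q$ and degree $e\le d-1$. Combine $\fie$ with a general linear projection $\PP\dashto\PP^{q-1}$. By Bertini's theorem this gives a fibration $X\dashto Y\times\PP^{q-1}$ whose fibres are general curve sections of the varieties $Z$. By (a) they are plane curves of degree $d-1$.

Hence $Z$ is a hypersurface of degree $d-1$ in a $(q+1)$-plane. That linear space does not lie in $X$, because $X$ is not covered by lines. So it meets $X$ in $Z$ and a $q$-plane. Again Proposition~\ref{prop:proj} gives the upper bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
(a) By \eqref{eq:adj}, the assumption on $g$ implies $e\le2d-n-2$. Condition $(*)$ holds because $n\le8$. So the general fibre is a plane curve of degree $d-1$ or $d$ by Theorem~\ref{thm:main}(a), and it is smooth by Theorem~\ref{thm:smooth}.

(b) Since $d\ge3n+2$,
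\[ (d-n-2)(2d-n-1)-d(d-3)=d(d-3n-2)+(n+1)(n+2)>0. \]
Thus (a) applies to every fibration of genus at most $\binom{d-1}2$. Such a fibration has genus $\binom{d-1}2$ or $\binom{d-2}2$, and in the second case $X$ contains a line by Theorem~\ref{thm:main}(a). The projections of Proposition~\ref{prop:proj} attain the stated values.
\end{proof}

\end{document}
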